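\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\SV}{\mathbb S_V}
\newcommand{\W}{\mathcal W_\Lambda}
\newcommand{\Y}{\mathcal Y_{\mathcal A}}
\newcommand{\cco}{\overline{\rm co}^{w*}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
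\DeclareMathOperator{\Lip}{Lip}

\title{The Vanishing Mass Conjecture\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Gennaioli and Rindler recently proved Bouchitt\'e's Vanishing Mass Conjecture: the limiting distribution of directions of a concentrating sequence that solves a first-order linear PDE with constant coefficients is an average of probability measures with barycenters in the wave cone. We give a short proof of their theorem in its full generality. It consists in applying the classical maximum principle for the heat equation to one explicit function. We also prove their converse statement for constant-rank operators directly, without the theory of generalized Young measures.
\end{abstract}

\section{Introduction}

In his work on optimal light structures, Bouchitt\'e~\cite{B03} asked which values a divergence-free matrix field can take when it concentrates on a set of vanishing volume. The ${\rm L}^1$-form of his prediction is as follows.

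\begin{conjecture}\label{conj:vmc}
Let $(u_j)_j$ be smooth divergence-free $\R^{d\times d}$-valued fields on a cube, with unit ${\rm L}^1$-norm. Suppose that they tend to zero in measure and have a weak* limit that does not charge the boundary. Then every weak* limit point of the laws of $u_j/|u_j|$ under $|u_j|\de x$ is an average of probability measures whose barycenters are singular matrices.
\end{conjecture}

Gennaioli and Rindler~\cite{GR26} proved this for all first-order operators with constant coefficients, and deduced from it the first-order case of the De~Philippis--Rindler theorem on singular parts of PDE-constrained measures~\cite{DR16}. Their result has since been applied to the anisotropic Michael--Simon inequality~\cite{FT26} and to shape optimization~\cite{AR26}. Their heat flow estimates were adapted to lower-dimensional measures in~\cite{DGPR26}, and the converse statement was refined in~\cite{ANV26,AR26}. We know of no proof of the theorem other than the original one. The purpose of this paper is to give a simpler one.

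Let $V\neq\{0\}$ and $W$ be finite-dimensional Euclidean spaces and let $A_1,\dots,A_d\colon V\to W$ be linear. The associated operator, its symbol, and its \emph{wave cone} are
\[
  \A:=\sum_{k=1}^dA_k\partial_k,\qquad
  \mathbb A(\xi):=\sum_{k=1}^d\xi_kA_k,\qquad
  \Lambda=\Lambda_\A:=\bigcup_{|\xi|=1}\ker\mathbb A(\xi).
\]
The set $\Lambda$ is closed and stable under multiplication by real numbers. We identify each continuous function $h$ on the unit sphere $\SV$ with its positively $1$-homogeneous extension to $V$. Functions on $Q:=(0,1)^d$ are extended by zero unless we say otherwise. The \emph{distribution of directions} of $w\in{\rm L}^1(\R^d;V)$ is the positive measure $\Theta_w$ on $\SV$ given by
\[
  \int_{\SV}h\de\Theta_w=\int_{\R^d}h(w)\de x,\qquad h\in{\rm C}(\SV).
\]
We write $\mathcal M^+$ for finite positive measures and $\mathcal M^1$ for probability measures. For $\sigma\in\mathcal M^+(\SV)$ we put $[\sigma]:=\int z\de\sigma(z)$, so that $[\Theta_w]=\int w\de x$. Finally,
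\[
  \W:=\bigl\{\nu\in\mathcal M^1(\SV):[\nu]\in\Lambda\bigr\},
\]
and $\cco\W$ is the weakly* closed convex hull of this set. The next definition and the two theorems are Definition~1.3 and Theorems~1.6 and~1.7 of~\cite{GR26}.

\begin{definition}\label{def:Y}
The set $\Y$ of \emph{concentration Young measures} consists of those $\mu\in\mathcal M^1(\SV)$ for which one can find $u_j\in{\rm C}^\infty(Q;V)$ with
\begin{enumerate}[(i)]
  \item $\A u_j=0$ in $Q$;
  \item $\|u_j\|_{{\rm L}^1(Q)}=1$;
  \item $u_j\to0$ in measure;
  \item $u_j\wstar u$ in $\mathcal M(\overline Q;V)$ for some measure $u$ with $|u|(\partial Q)=0$;
  \item $\Theta_{u_j}\wstar\mu$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Every $\mu\in\Y$ lies in $\cco\W$ and can be written as
\begin{equation}\label{eq:decomposition}
  \mu=\int_{\W}\nu\de\pi(\nu)\qquad\text{with }\pi\in\mathcal M^1(\W).
\end{equation}
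Consequently, $\mu=\int_\Lambda\mu_z\de\nu_0(z)$ for some $\nu_0\in\mathcal M^1(\Lambda)$ and a weakly* measurable family $\mu_z\in\mathcal M^1(\SV)$ with $[\mu_z]=z$ for $\nu_0$-a.e.\ $z$.
\end{theorem}

The wave cone of the row-wise divergence is the set of singular matrices, so this contains Conjecture~\ref{conj:vmc}. Under two further assumptions the description is complete.

\begin{theorem}\label{thm:converse}
Suppose that the rank of $\mathbb A(\xi)$ is the same for all $\xi\ne0$ and that $\Lambda$ spans $V$. Then $\Y=\cco\W$. In particular, all the measures $\nu$ in~\eqref{eq:decomposition} belong to $\Y$.
\end{theorem}

Here is the idea of the proof of Theorem~\ref{thm:main}. By duality, one has to bound $\int h(v)\de x$ from below, where $v$ is a cut-off version of $u_j$ and $h$ has non-negative integral against every measure in $\W$. Let $U$, $S$, $H$ solve the heat equation with initial data $v$, $|v|+|\A v|$, $h(v)$, respectively. For small $\eps$, large $R$, and $p$ slightly larger than $1$, consider
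\[
  F:=-H+\eps\biggl(\frac{|U|^2}{S}-(2+t)S\biggr)-R^{1-p}S^p .
\]
The first term solves the heat equation, the second is a strict subsolution, and the third is a supersolution. Where $F>0$, the vector $U/S$ is away from the wave cone, and the PDE then forces the second term to dominate the third. Thus $F$ is a subsolution wherever it is positive, which suffices for the maximum principle. At time $0$, the third term confines $F^+$ to the set $\{S<R\}$, where a concentrating sequence has almost no mass. At time $1$, the function $S$ is bounded and the third term is negligible. Comparing the two times gives the bound.

Several ingredients come from~\cite{GR26}: the use of duality and of the heat flow, the quotient $U/S$, the identity for $|U|^2/S$, and the pointwise ellipticity bound~\eqref{eq:elliptic} (see Proposition~2.3 and Lemmas~3.2 and~3.3 there). Each takes a few lines and is proved below. What is new is the function $F$ and the observation that its sign alone selects the region of ellipticity. This removes the main constructions of~\cite{GR26}, namely the convex barrier functions, the weighted space-time energy estimates, the auxiliary heat equation with an absorption term, the logarithmic cut-off, and the small-time localization. The general idea of encoding an inequality in one special function goes back to Burkholder~\cite{Bu84}; see~\cite{PV02} for its use with heat extensions.

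In~\cite{GR26}, Theorem~\ref{thm:converse} is deduced from the characterization of $\A$-free generalized Young measures~\cite{AR21,KR22} and a theorem of Kirchheim and Kristensen~\cite{KK16}. We prove the little that is needed from scratch. The ideas in this part are known ones: the Hahn--Banach scheme of Kinderlehrer and Pedregal~\cite{KP91}, the $\A$-quasiconvex envelope~\cite{FM99}, Rai\c{t}\u{a}'s potential~\cite{Ra19}, and the linear minorants of~\cite{KK16}.

Section~\ref{sec:convexity} contains two short lemmas on duality and Section~\ref{sec:estimate} the main estimate. The two theorems are proved in Section~\ref{sec:proofs}. The Appendix shows that the boundary condition in Definition~\ref{def:Y} and in Conjecture~\ref{conj:vmc} cannot be omitted.

\section{Convexity and admissible functions}\label{sec:convexity}

We call $h\in{\rm C}(\SV)$ \emph{admissible} if
\[
  |h|\le1\ \text{ on }\SV\qquad\text{and}\qquad\int_{\SV}h\de\nu\ge0\ \text{ for all }\nu\in\W.
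\]
Such a function need not be convex.

\begin{lemma}\label{lem:duality}
Let $\mu\in\mathcal M^1(\SV)$ satisfy $\int h\de\mu\ge0$ for all admissible $h$. Then $\mu\in\cco\W$, and $\mu$ has a representation~\eqref{eq:decomposition}.
\end{lemma}

\begin{proof}
If $\mu\notin\cco\W$, the Hahn--Banach theorem gives $h\in{\rm C}(\SV)$ and $c\in\R$ with $\int h\de\mu<c\le\int h\de\nu$ for all $\nu\in\W$. A positive multiple of $h-c\in{\rm C}(\SV)$ is then admissible and has negative $\mu$-integral, a contradiction.

Since $\Lambda$ is closed, $\W$ is weakly* compact and metrizable. The image of $\mathcal M^1(\W)$ under the continuous affine map $\pi\mapsto\int\nu\de\pi(\nu)$ is therefore compact and convex. It contains $\W$, and hence also $\cco\W$.
\end{proof}

Admissibility will be used only through the following inequality.

\begin{lemma}\label{lem:distance}
If $h$ is admissible and $w\in{\rm L}^1(\R^d;V)$, then
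\[
  \int_{\R^d}h(w)\de x\ge-\dist\biggl(\int_{\R^d}w\de x,\Lambda\biggr).
\]
\end{lemma}

\begin{proof}
Given $z\in\Lambda$, put $b:=z-\int w\de x$ and $\sigma:=\Theta_w+|b|\,\delta_{b/|b|}$, omitting the atom if $b=0$. Then $[\sigma]=z$, so $\sigma$ is zero or a positive multiple of an element of $\W$. Hence $0\le\int h\de\sigma\le\int h(w)\de x+|b|$. Now minimize over $z$.
\end{proof}

\section{Compensated compactness via the maximum principle}\label{sec:estimate}

This section is devoted to the following estimate, which replaces~\cite[Proposition~3.5]{GR26}.

\begin{proposition}\label{prop:estimate}
For every $\eps>0$ there is $p=p(\A,\eps)>1$ with the following property. If $h$ is admissible, $v\in{\rm C}_c^\infty(\R^d;V)$, $f:=|v|+|\A v|$, and $R>0$, then
\begin{equation}\label{eq:estimate}
  \int_{\R^d}h(v)\de x\ge-3\eps\|f\|_{{\rm L}^1}-R^{1-p}\|f\|_{{\rm L}^1}^p-\int_{\{f<R\}}f\de x.
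\end{equation}
\end{proposition}

\begin{proof}
By compactness and the definition of $\Lambda$, there is $c>0$ such that
\begin{equation}\label{eq:symbol}
  |\mathbb A(\xi)z|\ge c|\xi|\qquad\text{whenever }\xi\in\R^d,\ |z|\le1,\ \dist(z,\Lambda)\ge\eps.
\end{equation}
Put $K:=c^{-2}\bigl(1+\sum_k\|A_k\|^2\bigr)$ and fix $p>1$ with $p(p-1)K<\eps$.

We may assume $v\not\equiv0$. Let $G_t(x):=(4\pi t)^{-d/2}{\rm e}^{-|x|^2/(4t)}$ and $L:=\partial_t-\Delta$. On $(0,\infty)\times\R^d$ define the smooth functions
\[
  U:=G_t*v,\qquad S:=G_t*f>0,\qquad H:=G_t*h(v),\qquad B:=U/S.
\]
Then $L$ annihilates $U$, $S$ and $H$, and $|U|+|\A U|\le S$. In particular, $|B|\le1$. Set
\[
  F:=-H-\eps\bigl(2+t-|B|^2\bigr)S-R^{1-p}S^p.
\]

\medskip\noindent\emph{Step 1: The set where $F>0$.}
Lemma~\ref{lem:distance}, applied to $w(y):=G_t(x-y)v(y)$, gives $-H\le\dist(U,\Lambda)=S\dist(B,\Lambda)$. Since $\dist(B,\Lambda)\le|B|\le1$, we obtain
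\begin{equation}\label{eq:F_upper}
  F\le S\bigl(\dist(B,\Lambda)-\eps\bigr)-R^{1-p}S^p\le S-R^{1-p}S^p.
\end{equation}
Therefore
\begin{equation}\label{eq:positive_set}
  \dist(B,\Lambda)>\eps\quad\text{and}\quad S<R\qquad\text{on }\{F>0\}.
\end{equation}
Let $\zeta:=\nabla S/S$. The product rule for $U=SB$ gives $\mathbb A(\zeta)B=\A U/S-\A B$, and so $|\mathbb A(\zeta)B|\le1+\sum_k\|A_k\||\partial_kB|$. By~\eqref{eq:symbol}, \eqref{eq:positive_set} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:elliptic}
  |\zeta|^2\le K\bigl(1+|\nabla B|^2\bigr)\qquad\text{on }\{F>0\}.
\end{equation}

\medskip\noindent\emph{Step 2: $LF<0$ wherever $F>0$.}
From $L(SB)=0$ and $LS=0$ we get $S\,LB=2\sum_k\partial_kS\,\partial_kB$. Hence
\[
  L\bigl(S|B|^2\bigr)=L(U\cdot B)=2\sum_{k=1}^d\bigl(B\,\partial_kS-\partial_kU\bigr)\cdot\partial_kB=-2S|\nabla B|^2.
\]
Also $L\bigl((2+t)S\bigr)=S$ and $L(S^p)=-p(p-1)S^p|\zeta|^2$. Altogether,
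\[
  \frac{LF}{S}=-\eps\bigl(1+2|\nabla B|^2\bigr)+p(p-1)\Bigl(\frac SR\Bigr)^{p-1}|\zeta|^2.
\]
On $\{F>0\}$, by~\eqref{eq:positive_set} and~\eqref{eq:elliptic}, this is at most $\bigl(p(p-1)K-\eps\bigr)\bigl(1+|\nabla B|^2\bigr)<0$.

\medskip\noindent\emph{Step 3: The maximum principle.}
Let $f_R:=(f-R^{1-p}f^p)^+\in{\rm C}_c(\R^d)$. We claim that
\begin{equation}\label{eq:comparison}
  F\le G_t*f_R\qquad\text{on }(0,1]\times\R^d.
\end{equation}
By~\eqref{eq:F_upper}, the difference $D:=F-G_t*f_R$ is at most $S-R^{1-p}S^p-G_t*f_R$. This upper bound extends continuously to $[0,1]\times\R^d$, is non-positive at $t=0$, and tends to zero as $|x|\to\infty$, uniformly in $t\in[0,1]$. So, if~\eqref{eq:comparison} fails, $D$ attains a positive maximum over $(0,1]\times\R^d$. At a maximum point we have $\partial_tD\ge0$ and $\Delta D\le0$, whence $LF=LD\ge0$. But $F\ge D>0$ there, contradicting Step~2.

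Finally, we integrate~\eqref{eq:comparison} over $\R^d$ at $t=1$. Convolution with $G_1$ preserves integrals, and $G_1\le1$ gives $S(1,\cdot)\le\|f\|_{{\rm L}^1}$, so that $\int S(1,x)^p\de x\le\|f\|_{{\rm L}^1}^p$. Thus
\[
  -\int h(v)\de x-3\eps\|f\|_{{\rm L}^1}-R^{1-p}\|f\|_{{\rm L}^1}^p
  \le\int F(1,x)\de x\le\int f_R\de x\le\int_{\{f<R\}}f\de x,
\]
which is~\eqref{eq:estimate}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_j$ and $u$ be as in Definition~\ref{def:Y}, let $h$ be admissible, and fix $\chi\in{\rm C}_c^\infty(Q;[0,1])$. Since $\A(\chi u_j)=\mathbb A(\nabla\chi)u_j$, we have
\[
  f_j:=|\chi u_j|+|\A(\chi u_j)|\le C|u_j|,\qquad C=C(\A,\chi).
\]
Hence $\|f_j\|_{{\rm L}^1}\le C$. Moreover, $f_j$ is supported in $Q$ and tends to zero in measure, so $\int_{\{f_j<R\}}f_j\de x\to0$ for every $R$ by bounded convergence. Proposition~\ref{prop:estimate} yields
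\[
  \liminf_{j\to\infty}\int_Qh(\chi u_j)\de x\ge-3\eps C-R^{1-p}C^p.
\]
Letting $R\to\infty$ and then $\eps\to0$, we see that this lower limit is non-negative. For the remaining part of $u_j$, Lemma~\ref{lem:distance} and $0\in\Lambda$ give
\[
  \int_Qh\bigl((1-\chi)u_j\bigr)\de x\ge-\biggl|\int_Q(1-\chi)u_j\de x\biggr|.
\]
By homogeneity, $h(u_j)=h(\chi u_j)+h((1-\chi)u_j)$. Therefore
\[
  \int_{\SV}h\de\mu=\lim_{j\to\infty}\int_Qh(u_j)\de x\ge-\biggl|\int_{\overline Q}(1-\chi)\de u\biggr|.
\]
As $\chi$ increases to the indicator function of $Q$, the right-hand side tends to $-|u(\partial Q)|=0$. Lemma~\ref{lem:duality} now gives $\mu\in\cco\W$ and~\eqref{eq:decomposition}.

For the last assertion, let $\nu_0$ be the image of $\pi$ under $\nu\mapsto[\nu]$, disintegrate $\pi=\int\pi_z\de\nu_0(z)$ along this map, and set $\mu_z:=\int\nu\de\pi_z(\nu)$.
\end{proof}

\begin{remark}
The proof applies verbatim to any bounded open set in place of $Q$.
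\end{remark}

The rest of this section concerns the converse, so from now on we assume that $\mathbb A(\xi)$ has rank $\ell$ for all $\xi\neq0$ and that $\Lambda$ spans $V$.

We first construct a potential, following~\cite{Ra19}. The self-adjoint map $M(\xi):=\mathbb A(\xi)^*\mathbb A(\xi)$ has characteristic polynomial $s^{\dim V-\ell}\sum_{i=0}^\ell c_i(\xi)s^{\ell-i}$, where $c_i$ is a homogeneous polynomial of degree $2i$ and $c_\ell(\xi)\ne0$ for $\xi\neq0$. Put
\[
  \mathbb B(\xi):=|\xi|^2\sum_{i=0}^\ell c_i(\xi)M(\xi)^{\ell-i}.
\]
Diagonalizing $M(\xi)$ shows that $\mathbb B(\xi)$ is $|\xi|^2c_\ell(\xi)$ times the orthogonal projection onto $\ker\mathbb A(\xi)$. So $\mathcal B:=\mathbb B(\partial)$ is a homogeneous operator of order $m:=2\ell+2$ with
\[
  \A\mathcal B=0,\qquad{\rm im}\,\mathbb B(\xi)=\ker\mathbb A(\xi)\quad\text{for }\xi\ne0.
\]
Let $\mathcal T:=\{\mathcal B\phi:\phi\in{\rm C}_c^\infty(Q;V)\}$. This is a vector space of $\A$-free fields with mean zero.

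We shall use two elementary facts about fast oscillations. First, if $b\in{\rm C}^\infty(\R^d)$ and if $\psi\in{\rm C}^\infty(\R^d;V)$ is bounded along with each of its derivatives, the Leibniz rule gives
\begin{equation}\label{eq:modulation}
  k^{-m}\mathcal B\bigl(b\,\psi(k\,\cdot)\bigr)=b\,(\mathcal B\psi)(k\,\cdot)+O(1/k)\qquad\text{uniformly on }\overline Q\text{ as }k\to\infty.
\end{equation}
Second, if $\gamma$ is continuous and periodic with respect to a lattice in $\R^d$, then $\gamma(k\,\cdot)$ tends weakly* in ${\rm L}^\infty$ to the mean of $\gamma$ (the Riemann--Lebesgue lemma). This covers $\gamma(x)=\beta(x\cdot\xi)$ with $\beta$ periodic and $\xi\ne0$.

Let $\mathcal C$ be the set of all $\sigma\in\mathcal M^+(\SV)$ for which there are $\A$-free fields $u_j\in{\rm C}^\infty(\overline Q;V)$ with
\begin{equation}\label{eq:cone}
  u_j\to0\text{ in measure},\qquad\Theta_{u_j}\wstar\sigma,\qquad u_j\wstar[\sigma]\de x\ \text{ in }\mathcal M(\overline Q;V).
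\end{equation}
Here $\|u_j\|_{{\rm L}^1}\to\sigma(\SV)$. Normalizing $u_j$, we see that every probability measure in $\mathcal C$ belongs to $\Y$.

\begin{lemma}\label{lem:cone}
The set $\mathcal C$ is a weakly* closed convex cone. It contains $\Theta_{z+w}$ for all $z\in\Lambda$ and $w\in\mathcal T$, where $z+w$ is regarded as a function on $Q$.
\end{lemma}

\begin{proof}
Convergence in measure is metrizable, and so is the weak* topology on $\mathcal M^+(\SV)$ and on bounded subsets of $\mathcal M(\overline Q;V)$. Hence $\mathcal C$ is closed by a diagonal argument. It is clearly a cone.

For sums we argue as in~\cite[Proposition~2.2]{GR26}. Let $(u_j)_j$ and $(u_j')_j$ satisfy~\eqref{eq:cone} for $\sigma$ and $\sigma'$. By dominated convergence, after passing to a subsequence of $(u'_j)_j$ we have $\int_Q\min\{|u_j|,|u_j'|\}\de x\to0$. If $h$ is Lipschitz on $\SV$, then its extension is Lipschitz on $V$, and
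\[
  |h(a+a')-h(a)-h(a')|\le2\Lip(h)\min\{|a|,|a'|\},\qquad a,a'\in V.
\]
Such $h$ are dense in ${\rm C}(\SV)$, so $u_j+u_j'$ satisfies~\eqref{eq:cone} for $\sigma+\sigma'$.

Now let $\mathbb A(\xi)z=0$ with $|\xi|=1$, let $w=\mathcal B\phi\in\mathcal T$, and extend $\phi$ and $w$ periodically. Choose smooth $1$-periodic functions $\beta_j\ge0$, $j\ge2$, that have mean one and vanish on $[1/j,1]$. If $n_j\to\infty$ fast enough, then $b_j(x):=\beta_j(n_jx\cdot\xi)$ tends to zero in measure on $Q$ and weakly* to Lebesgue measure in $\mathcal M(\overline Q)$. The fields
\[
  u_{j,k}:=b_jz+k^{-m}\mathcal B\bigl(b_j\phi(k\,\cdot)\bigr)
\]
are $\A$-free. For fixed $j$ they equal $b_j\,(z+w(k\,\cdot))+O(1/k)$ on $Q$ by~\eqref{eq:modulation}. So, as $k\to\infty$,
\[
  |u_{j,k}|\le\|z+w\|_{{\rm L}^\infty}\,b_j+O(1/k),\qquad
  \Theta_{u_{j,k}}\wstar\Bigl(\int_Qb_j\de x\Bigr)\Theta_{z+w},\qquad
  u_{j,k}\wstar b_jz.
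\]
Since $[\Theta_{z+w}]=z$, a diagonal sequence satisfies~\eqref{eq:cone} for $\sigma=\Theta_{z+w}$.
\end{proof}

\begin{lemma}\label{lem:minorant}
Let $h\colon V\to\R$ be Lipschitz and positively $1$-homogeneous, and let $z\in\Lambda$. If $\int_Qh(z+w)\de x\ge0$ for all $w\in\mathcal T$, then there is a linear function $\lambda\le h$ with $\lambda(z)\ge0$.
\end{lemma}

\begin{proof}
Define
\[
  g(a):=\inf_{w\in\mathcal T}\int_Qh(a+w)\de x,\qquad a\in V.
\]
Then $g\le h$, $g(z)\ge0$, and $g(a)\le g(a')+\Lip(h)|a-a'|$. Thus $g$ is finite and Lipschitz. It is positively $1$-homogeneous because $\mathcal T$ is a vector space.

\medskip\noindent\emph{Step 1: $g$ is $\Lambda$-convex, that is, convex on every line with direction in $\Lambda$.}
Let $a\in V$ and $w\in\mathcal T$. Divide $Q$ into $N^d$ cubes $x_i+Q/N$, and choose $w_i\in\mathcal T$ attaining the infimum $g(a+w(x_i))$ up to an error of $1/N$. The field $w+\sum_iw_i(N(\cdot-x_i))$ lies in $\mathcal T$. Using it as a competitor gives $g(a)\le N^{-d}\sum_ig(a+w(x_i))+O(1/N)$, and hence
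\begin{equation}\label{eq:qc}
  g(a)\le\int_Qg(a+w)\de x.
\end{equation}
Write a given $y\in\Lambda$ as $y=\mathbb B(\xi)y'$ with $|\xi|=1$. Any smooth $1$-periodic function $\beta$ with mean zero is the $m$-th derivative of a periodic function $\gamma$, and $\psi(x):=\gamma(x\cdot\xi)y'$ satisfies $\mathcal B\psi=\beta(x\cdot\xi)y$. Insert the field~\eqref{eq:modulation}, with $b\in{\rm C}_c^\infty(Q;[0,1])$, into~\eqref{eq:qc}. Letting $k\to\infty$ and then $b\to1$ in ${\rm L}^1(Q)$, we get
\[
  g(a)\le\int_0^1g\bigl(a+\beta(s)y\bigr)\de s.
\]
By density this holds for all $\beta\in{\rm L}^1(0,1)$ with mean zero. Functions $\beta$ with two values give the claim.

\medskip\noindent\emph{Step 2: There is a linear $\lambda\le g$ with $\lambda(z)=g(z)$.}
This is a case of~\cite[Theorem~1.1]{KK16}; we include a proof. For $y\in\Lambda$, the function $t\mapsto g(a+ty)-tg(y)$ is convex on $[0,\infty)$, and its modulus is at most $\Lip(g)|a|$ there. So it is non-increasing, and
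\[
  (T_yg)(a):=\lim_{t\to\infty}\bigl(g(a+ty)-tg(y)\bigr)\le g(a).
\]
The function $T_yg$ is again Lipschitz, positively $1$-homogeneous and $\Lambda$-convex, and
\[
  (T_yg)(a+sy)=(T_yg)(a)+sg(y)\qquad\text{for all }a\in V,\ s\in\R.
\]
If a further operation $T_{y'}$ is applied, this identity persists with the same slope $g(y)$. Choose $y_1:=z,y_2,\dots,y_n\in\Lambda$ spanning $V$ and put $\lambda:=T_{y_n}\cdots T_{y_1}g\le g$. Then $\lambda(0)=0$ and $\lambda$ has constant slope in each direction $y_i$, so it is linear. Its slope in direction $z$ is $\lambda(z)=g(z)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that some $\nu\in\W$ does not lie in the closed convex cone $\mathcal C$. The Hahn--Banach theorem gives $h\in{\rm C}(\SV)$ with
\[
  \int h\de\nu<0\le\int h\de\sigma\qquad\text{for all }\sigma\in\mathcal C.
\]
Increasing $h$ slightly, we may take it to be Lipschitz. By Lemma~\ref{lem:cone}, the hypothesis of Lemma~\ref{lem:minorant} holds with $z:=[\nu]$. Hence $\int h\de\nu\ge\int\lambda\de\nu=\lambda(z)\ge0$, a contradiction. Thus $\W\subseteq\mathcal C$, and therefore
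\[
  \cco\W\subseteq\mathcal C\cap\mathcal M^1(\SV)\subseteq\Y.
\]
The opposite inclusion is Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Appendix: A concentration at the boundary}

The condition $|u|(\partial Q)=0$ is a hypothesis of~\cite[Theorem~1.6]{GR26}, but it is not written in~\cite[Conjecture~1.1]{GR26}. The following example shows that it must be understood there as well.

Let $d=2$ and identify $\alpha+{\rm i}\beta\in\mathbb C$ with the matrix $\frac1{\sqrt2}\bigl(\begin{smallmatrix}\alpha&-\beta\\ \beta&\alpha\end{smallmatrix}\bigr)$. By the Cauchy--Riemann equations, holomorphic functions become row-wise divergence-free fields. Take
\[
  \phi_j(x):=(x_1+{\rm i}x_2+1/j)^{-2},\qquad u_j:=\phi_j/\|\phi_j\|_{{\rm L}^1(Q)}.
\]
In polar coordinates centered at $(-1/j,0)$ we have $\phi_j=r^{-2}{\rm e}^{-2{\rm i}\theta}$, and the part of $Q$ where $r<1$ is given by $1/j<r<1$ and $0<\theta<\arccos(1/(jr))$. It follows that
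\[
  \int_Q|\phi_j|\de x=\frac\pi2\log j+O(1),\qquad\int_Q\phi_j\de x=-{\rm i}\log j+O(1).
\]
So $(u_j)_j$ satisfies (i)--(iii) of Definition~\ref{def:Y}, and every limit point $\mu$ of $(\Theta_{u_j})_j$ is supported in $\mathbb C$ and has barycenter $-2{\rm i}/\pi$. If~\eqref{eq:decomposition} held, almost every $\nu$ would be supported in $\mathbb C$ too. The only singular matrix in $\mathbb C$ is $0$, so this would force $[\mu]=0$. Hence $\mu$ has no such decomposition.

\end{document}
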